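# Optimal ℓ₁ heavy hitters by multiplying counters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharyya, Dey and Woodruff showed that the $(\varepsilon,\varphi)$-heavy hitters of an insertion stream can be found in $O(\varepsilon^{-1}\log\varphi^{-1}+\varphi^{-1}\log n+\log\log m)$ bits, with constant worst-case update time, and that this space is optimal. We give a short proof. Their system of accelerated counters is replaced by one rule: *to increment a counter, multiply it by $1+\gamma$ and round at random.* The bit length of the counter then estimates its count. Accuracy follows from one variance recurrence, and the space bound from Jensen's inequality.

## 1. The theorem and what is new

A stream consists of $m$ items from $[n]$, and $f_x$ is the number of occurrences of $x$. Let $0<\varepsilon<\varphi\le1$. The *$(\varepsilon,\varphi)$-heavy hitters problem* asks, after one pass, for

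- a set $S$ containing every $x$ with $f_x\ge\varphi m$ and no $x$ with $f_x\le(\varphi-\varepsilon)m$, and
- an estimate $\tilde f_x$ with $|\tilde f_x-f_x|\le\varepsilon m$ for each $x\in S$.

Logarithms are base 2. We fix an arbitrarily small constant $\delta\in(0,1/4)$, on which the constants in upper bounds may depend.

**Theorem 1** (Bhattacharyya, Dey and Woodruff [1, Theorem 2]). *Suppose $m$ is given in advance. There is an algorithm that solves the problem with probability at least $1-4\delta$ and always uses*
$$O\big(\varepsilon^{-1}\log(2/\varphi)+\varphi^{-1}\log n+\log\log m\big)$$
*bits. If $n\ge1/\varepsilon$ and $m\ge K\varepsilon^{-6}\log(2/\varphi)$, for a constant $K=K(\delta)$, it takes $O(1)$ worst-case time per update and $O(1+|S|)$ time to report.*

The conditions for the time bounds make explicit the assumption of [1, Section 1.1] that $m$ and $n$ are at least $\mathrm{poly}(\varepsilon^{-1}\log\varphi^{-1})$. Correctness and the space bound need no such conditions. Time is measured after initialization, on a word RAM with fair coins and words of $\Theta(\log n+\log\log m)$ bits.

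**Previous work.** Misra and Gries [2] solve the problem deterministically in $O(\varepsilon^{-1}(\log n+\log m))$ bits. The first, simpler algorithm of [1] has $\varepsilon^{-1}\log\varepsilon^{-1}$ in place of the optimal first term. The only earlier proof of the optimal bound that I know is the analysis of the second algorithm of [1], which is also outlined in Woodruff's survey [3].

That algorithm samples the stream, finds candidates by Misra–Gries, and estimates their frequencies by a median over rows of hashed counters, as in [4, 5]. We keep this outline, along with the idea from [1] of spreading the work between samples. The difficulty lies in the counters. Each row must count about $\varepsilon^{-2}$ samples in about $1/\varepsilon$ buckets, with additive error $O(1/\varepsilon)$, using only $O(1)$ bits per bucket on average.

**What is new.** The contribution is the counter of Section 2 and the resulting proof.

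| | Proof in [1] | This proof |
|---|---|---|
| Contents of a bucket | A rough counter that selects an epoch, and another counter for each epoch | One integer |
| Estimate | A reweighted sum over epochs | Its bit length, rescaled |
| Accuracy | Track the rough counter at all times, bound an uncounted prefix, and sum conditional variances over epochs (Lemma 4, Claims 1–2) | Chebyshev's inequality at the final time |
| Space | Dyadic sums over bucket loads and epochs (Claim 3) | Jensen's inequality |
| Storage | Blandford–Blelloch variable-length arrays | A comma-separated string |

Probabilistic counting is due to Morris [6], and random rounding of weighted increments appears in, for example, [7]. Morris stores roughly the logarithm of the count, whereas we store its exponential. Our variance calculation is modelled on the classical one for branching processes.

No result of [1] is used below. Besides elementary probability, Theorem 1 needs only universal hashing [8]: for a prime $P\in(n,2n]$ and uniform $\alpha\ne0,\beta\in\mathbb Z_P$, the map $x\mapsto((\alpha x+\beta)\bmod P)\bmod w$ sends two given distinct items to the same value with probability at most $1/w$.

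## 2. The counter

Fix $\gamma>0$. A counter is an integer $C$, initially $128$. To **bump** it, set
$$C\leftarrow\lfloor(1+\gamma)C+U\rfloor,$$
where $U$ is a fresh uniform number in $[0,1)$. A bump never decreases $C$. Write
$$\operatorname{len}(C)=\lfloor\log C\rfloor+1,\qquad \lambda=\log(1+\gamma).$$

**Lemma.** *The value $C_t$ after $t$ bumps satisfies*
$$\mathbb E\operatorname{len}(C_t)\le 8+\lambda t,
\qquad
\Pr\big[\,|\operatorname{len}(C_t)-8-\lambda t|>2\,\big]\le\tfrac1{32}.$$

*Proof.* Put $r=1+\gamma$. The rounding is unbiased, so $\mathbb EC_t=128r^t$. Jensen's inequality gives $\mathbb E\log C_t\le7+\lambda t$, which proves the first claim.

Given $C_t$, the next rounding has variance $\theta(1-\theta)\le\theta\le\gamma C_t$, where $\theta$ is the fractional part of $\gamma C_t$. By the law of total variance,
$$\operatorname{Var}C_{t+1}\le r^2\operatorname{Var}C_t+128\gamma r^t.$$
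Dividing by $r^{2t+2}$ and summing gives
$$\operatorname{Var}(C_t/r^t)\le128\gamma\sum_{j\ge0}r^{-j-2}=128/r\le128.$$
By Chebyshev's inequality, $64<C_t/r^t<192$ except with probability at most $128/64^2=1/32$. In that range, $\lambda t+6<\operatorname{len}(C_t)<\lambda t+9$. ∎

The bound on the expected length is linear in $t$. It therefore controls a whole row of counters, however the bumps are distributed among them.

## 3. The algorithm

**Parameters.** Let $b\ge0$ be the least integer with $2^{-b}m\le256/(\delta\varepsilon^2)$. Put
$$p=2^{-b},\qquad \mu=pm,\qquad \eta=\varepsilon\mu/8,\qquad k=\lceil3/\varphi\rceil,\qquad w=\lceil512/\varepsilon\rceil.$$
Here $\mu\ge1$ is the expected sample size and $\eta$ is our unit of error. Either $p=1$ or $\mu>128/(\delta\varepsilon^2)$.

Let $d$ be the least odd integer with $d\ge\log(k/\delta)$. Let $\gamma$ be the smallest number in $\{2^j:j\in\mathbb Z\}$ with $\lambda=\log(1+\gamma)\ge2/\eta$. Since $1+\gamma\le(1+\gamma/2)^2$, we have $\lambda<4/\eta$. Thus
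$$2/\lambda\le\eta,\qquad \lambda\mu<32/\varepsilon\le w. \tag{1}$$

**Sampling.** Toss $b$ fair coins before the stream, and one more at each arrival. Sample the item if the last $b$ tosses are a tail followed by $b-1$ heads. If $b=0$, sample everything.

It suffices to remember the length of the current run of heads, capped at $b$. This takes $O(\log\log m)$ bits and $O(1)$ time. Two occurrences of the pattern cannot overlap, and disjoint windows of tosses are independent. Hence
$$\Pr[\text{a given position is sampled}]=p,\qquad \Pr[\text{two given positions are both sampled}]\le p^2. \tag{2}$$

**State.** Keep a list of at most $k$ *candidates* with positive counts, initially empty. Keep also $d$ rows of $w$ counters $C[i,j]$, with an independent universal hash function $h_i$ for each row.

**When $x$ is sampled:**

1. (Misra–Gries.) Add 1 to the count of $x$, inserting it in the list if necessary. If the list now has $k+1$ items, subtract 1 from every count and delete the items whose count is zero.
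2. Bump $C[i,h_i(x)]$ for each $i\le d$.

**Output.** For each candidate $x$, compute
$$\hat g_x=\operatorname*{median}_{i\le d}\ \frac{\operatorname{len}(C[i,h_i(x)])-8}{\lambda}.$$
If $\hat g_x\ge\varphi\mu-4\eta$, report $x$ with the estimate $\tilde f_x=2^b\hat g_x$.

## 4. Proof of Theorem 1

There are four bad events, each of probability at most $\delta$. Two concern correctness, one space, and one time.

### Correctness

Let $g_x$ be the number of sampled copies of $x$, and let $s=\sum_xg_x$. By (2), the sampling indicators have nonpositive covariances, so
$$\mathbb E\Big[(s-\mu)^2+\sum_x(g_x-pf_x)^2\Big]\le2\mu(1-p)\le\delta\eta^2.$$
By Markov's inequality, except with probability $\delta$,
$$s\le2\mu\qquad\text{and}\qquad|g_x-pf_x|\le\eta\ \text{ for all }x. \tag{3}$$
Fix a sample satisfying (3). This fixes the final candidates, while the rows remain independent.

*Every heavy item is a candidate.* Each subtraction round discards one copy each of $k+1$ distinct items, so there are at most $s/(k+1)\le\frac23\varphi\mu$ rounds. If $f_x\ge\varphi m$, then $g_x\ge\varphi\mu-\eta>\frac78\varphi\mu$. Hence $x$ is in the final list.

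*Every candidate is estimated well.* Fix a candidate $x$ and a row $i$. The counter $C[i,h_i(x)]$ is bumped $g_x+Z$ times, where $Z\ge0$ counts the samples of other items that collide with $x$. We have $\mathbb EZ\le s/w\le\eta/32$, so $Z\le\eta$ except with probability $1/32$.

Given $h_i$, the Lemma and (1) show that the row's estimate is within $\eta$ of $g_x+Z$, again except with probability $1/32$. So the row misses $g_x$ by more than $2\eta$ with probability at most $1/16$.

The median misses by more than $2\eta$ only if at least $d/2$ rows do. This has probability at most
$$2^d\,16^{-d/2}=2^{-d}\le\delta/k.$$
A union bound and (3) now show that, except with probability $\delta$, every candidate satisfies
$$|\hat g_x-pf_x|\le3\eta.$$

Consequently, an item with $f_x\ge\varphi m$ has $\hat g_x\ge\varphi\mu-3\eta$ and is reported. A candidate with $f_x\le(\varphi-\varepsilon)m$ has $\hat g_x\le\varphi\mu-5\eta$ and is not reported. Each reported estimate has error at most $3\eta/p=3\varepsilon m/8$.

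These inequalities leave a margin of at least $\eta\ge\varepsilon/8$ for numerical error. It is therefore enough to store $1/\lambda$, the threshold and the $\hat g_x$ as fixed-point numbers of $O(\log(2/\varepsilon))$ bits. Estimates are output in floating point, with the common exponent $b$.

### Space

Each row receives $s$ bumps, and $\mathbb Es=\mu$. Apply the Lemma conditionally on the sample and the hash functions, and then average. By (1), at the end of the stream
$$\mathbb E\sum_{i,j}\operatorname{len}(C[i,j])\le d(8w+\lambda\mu)\le9dw.$$
Abort if the total length ever exceeds $9dw/\delta$. Counters never decrease, so by Markov's inequality this has probability at most $\delta$. Also abort if more than $2\mu$ items are sampled, which (3) already excludes.

Store the counters in binary as one comma-separated string, and rewrite it for each sample. This takes
$$O(dw)=O(\varepsilon^{-1}\log(2/\varphi))$$
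bits. Since $\gamma$ is a power of two, a bump is a shift and two additions, and only the first $\max(0,\log(1/\gamma))$ bits of $U$ matter. By (1), $1/\eta\le\gamma\le2^w$, so the shift is by $O(w)$ places. Rewriting thus needs $O(dw)$ time and scratch space.

The hash functions and the names of the candidates take $O((d+k)\log n)=O(\varphi^{-1}\log n)$ bits. The candidates' counts and estimates take $O(\varphi^{-1}\log(2/\varepsilon))$ bits. This is within the bound because
$$\varphi^{-1}\log(2/\varepsilon)=\varphi^{-1}\log(2/\varphi)+\varphi^{-1}\log(\varphi/\varepsilon)\le\varepsilon^{-1}\log(2/\varphi)+\varepsilon^{-1}.$$
The sampler adds $O(\log\log m)$ bits.

### Time

Now assume the stated conditions on $n$ and $m$. After each sample, update the state and recompute the entire output list, scanning the string once per candidate. This takes at most
$$T=O(kdw)=O(\varepsilon^{-2}\log(2/\varphi))$$
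operations. Perform them one at a time during the next $T$ arrivals.

The work finishes in time unless two samples lie within $T$ positions of each other, or a sample lies among the last $T$ positions. By (2), the probability of this is at most
$$mTp^2+Tp=\frac{T(\mu^2+\mu)}m\le\delta,$$
since $\mu=O(\varepsilon^{-2})$ and $m\ge K\varepsilon^{-6}\log(2/\varphi)$. Abort if the work does not finish in time.

Every update now takes $O(1)$ time in the worst case. Reporting copies out the prepared list in $O(1+|S|)$ time. The total failure probability is at most $4\delta$. ∎

## 5. Optimality

For completeness, we also prove the matching lower bound of [1]. The first two encodings below are essentially those used there. The third avoids their reduction from Greater-Than. As in [1], the $\log\log m$ term comes from streams of varying lengths. The algorithm may be told the length at the start, but whatever it remembers about the length counts as memory. Our algorithm obeys this convention.

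**Theorem 2.** *Let $\varepsilon<\varphi\le1/2$, $\varepsilon\le1/4$, $n\ge\varepsilon^{-2}$ and $m\ge2/\varepsilon$. Suppose an algorithm uses $B$ bits and succeeds with probability at least $2/3$ on every stream of length at most $m$. Then*
$$B=\Omega\big(\varepsilon^{-1}\log\varphi^{-1}+\varphi^{-1}\log n+\log\log m\big).$$

*Proof.* Let $X_1,\dots,X_t$ be independent and uniform on $q\ge2$ values. Suppose each $X_i$ can be recovered with probability at least $2/3$ from a memory state $M$. Independence and Fano's inequality give
$$B\ge\sum_iI(M;X_i)\ge t\big(\log q-H_2(\tfrac13)-\tfrac13\log(q-1)\big)=\Omega(t\log q),$$
where $H_2$ is binary entropy. We apply this three times.

Put $A=\lceil\varphi m\rceil$ and $A'=\lfloor(\varphi-\varepsilon)m\rfloor$, so that $A\le2\varphi m$ and $A-A'\le2\varepsilon m$. The first two encodings use $tq<n$ items named by pairs, and one further item to pad the stream to length $m$.

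1. Take $t=\lfloor1/(4\varepsilon)\rfloor$, $q=\lfloor1/(2\varphi)\rfloor+1$ and $X_j\in\{0,\dots,q-1\}$. Insert $A-A'$ copies of $(j,X_j)$ for each $j$, and let $M$ be the resulting state. To recover $X_i$, insert $A'$ copies of $(i,v)$ for each $v\ne0$, and pad. Each of the two batches has length at most $m/2$. For $v\ne0$, a correct output contains $(i,v)$ exactly when $v=X_i$, so it determines $X_i$. Hence $B=\Omega(\varepsilon^{-1}\log\varphi^{-1})$.

2. Take $t=\lfloor1/(2\varphi)\rfloor$ and $q=\lfloor\sqrt n\rfloor$. Insert $A$ copies of each $(j,X_j)$, and pad. The pairs in a correct output are exactly these. Hence $B=\Omega(\varphi^{-1}\log n)$.

3. Take $t=1$, $q=\lfloor\log m\rfloor$ and $X_1\in[q]$. The stream consists of $2^{X_1}$ copies of one item. A correct estimate lies in $[\frac34 2^{X_1},\frac54 2^{X_1}]$. These intervals are disjoint, so the estimate determines $X_1$. Hence $B=\Omega(\log\log m)$.

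The largest of the three bounds is at least a third of their sum. ∎
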